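\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\PST}{\mathrm{PST}}
\newcommand{\Coef}{\mathrm{Coef}}
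\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Open-closed duality for descendant potentials in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every semisimple solution to the open WDVV equations is the first-order term in $w$ of a solution to the closed WDVV equations with a singularity $\frac12w^2\log w$. In the homogeneous case there is exactly one such homogeneous solution, and we prove that its Givental potential has the conifold gap in all genera. We classify all Givental potentials with the gap. Their regular parts, evaluated at $w=\eps$, are exactly the open potentials of Alexandrov, Basalaev, and Buryak, taken with one normalization. As applications, we obtain a closed formula for the open potential in genus~$1$ and, for a conifold transition of threefolds, express the open potential in all genera through the Gromov--Witten invariants of the small resolution.
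\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The closed and open WDVV equations}

Let $V=\mbC^N$, $N\ge1$, have a basis $e_1,\ldots,e_N$, coordinates $t^1,\ldots,t^N$, and a symmetric nondegenerate form $\eta$. Add a basis vector $e_s$ with coordinate $s$. Two series $F^c\in\mbC[[t]]$ and $F^o\in\mbC[[t,s]]$ define a commutative product on $V\oplus\mbC e_s$,
\begin{gather}\label{eq:open product}
e_I\circ e_J:=F^c_{IJ\mu}\eta^{\mu\nu}e_\nu+F^o_{IJ}e_s,
\end{gather}
where the subscripts of a potential denote partial derivatives. Its associativity amounts to the \emph{WDVV equations} for $F^c$~\cite{Dub96} together with the \emph{open WDVV equations} for $F^o$~\cite{HS12}. The first system governs counts of rational curves, and the second one governs counts of discs.

\medskip

We call $(F^c,F^o)$ an \emph{open-closed pair} if the product~\eqref{eq:open product} is associative and has a constant unit~$e$. The pair is \emph{semisimple} if the algebra at the origin is semisimple. Equivalently, $F^c$ is semisimple at the origin and $F^o_{ss}(0)\ne0$. Following~\cite{BB19}, we call the pair \emph{homogeneous} if there is an affine vector field $E=E^\alpha(t)\p_\alpha+\left(\frac{1-\delta}{2}s+\mathrm{const}\right)\p_s$ such that
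$$
[e,E]=e,\qquad EF^c=(3-\delta)F^c,\qquad EF^o=\frac{3-\delta}{2}F^o,
$$
the last two equations holding up to quadratic and linear polynomials, respectively.

\medskip

\subsection{Open total ancestor potentials}

Givental~\cite{Giv01a,Giv01b} extended a semisimple solution $F^c$ to all genera by acting on a product of Kontsevich--Witten tau-functions $\tau^\KW$. Teleman's classification of semisimple cohomological field theories~\cite{Tel12} shows that this extension is the geometric one.

\medskip

An open counterpart of Givental's formula was proposed by Alexandrov, Basalaev, and Buryak~\cite{ABB}. They start from a shift $\tau^\PST_{(\theta)}$, $\theta\in\mbC^*$, of the partition function of open intersection numbers~\cite{PST14}, and define a pair of \emph{closed and open total ancestor potentials} $\mcF^c=\sum_g\eps^{2g-2}\mcF^c_g$, $\mcF^o=\sum_g\eps^{g-1}\mcF^o_g$. We use their definition in the form
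\begin{equation}\label{eq:ABB}
\begin{aligned}
\exp(\mcF^c)&=\exp\big(\widehat{\pi(r)}^c\big)\prod_{i=1}^N\tau^\KW(a_ip^i_*,a_i\eps),\\
\exp(\mcF^c+\mcF^o)&=\exp\big(\widehat r^{\,o}\big)\exp\big(\widehat b^{\,o}\big)\Big(\tau^\PST_{(\theta)}(a_1p^1_*,a_1s_*,a_1\eps)\prod_{i=1}^N\tau^\KW(a_ip^i_*,a_i\eps)\Big).
\end{aligned}
\end{equation}
Here $p^1,\ldots,p^N$ are orthonormal linear coordinates on $V$, $a_i\in\mbC^*$, $b\in V^*$, and $r$ belongs to a Lie algebra $\mfg^o_{N+1,+}$. The operators are recalled in Section~\ref{subsection:open operators}.

\medskip

In~\cite{ABB} the arguments $s_*$ and $\eps$ of $\tau^\PST_{(\theta)}$ are not multiplied by $a_1$. Thus the pairs~\eqref{eq:ABB} are the pairs of~\cite{ABB} with $a_1=1$, together with their images under a simultaneous rescaling of all the variables and $\eps$. We call them \emph{normalized pairs}. Every semisimple open-closed pair is the primary genus $0$ part of a normalized pair. Remark~\ref{remark:normalization} explains why the normalization is needed.

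\medskip

The authors of~\cite{ABB} expect semisimple open Gromov--Witten theories to be described by their formula. The formula itself is postulated, and it leaves three questions. What property singles out these potentials? Which of them should be attached to a given pair $(F^c,F^o)$? Do they compute Gromov--Witten invariants? We approach these questions by showing that the whole open theory is contained in a closed one.

\medskip

\subsection{Conifold solutions}

Let $W:=V\oplus\mbC e_s\oplus\mbC e_w$, with coordinates $v=(t,s,w)$. Extend $\eta$ to $W$ by declaring $e_s$ and $e_w$ to be isotropic and orthogonal to $V$, with $\eta(e_s,e_w)=1$. Put
$$
\phi_0(w):=\frac{w^2}{2}\log w-\frac34w^2,\qquad \phi_1(w):=-\frac{1}{12}\log w,\qquad \phi_g(w):=\frac{B_{2g}}{2g(2g-2)}w^{2-2g},\quad g\ge2.
$$
A \emph{conifold solution} is a solution $F\in\phi_0(w)+\mbC[[t,s,w]]$ to the closed WDVV equations on $(W,\eta)$ that has a constant unit. For example, $\phi_0(w)+\frac{t^3}{6}+w\big(ts+\frac{s^3}{6}\big)$ is a conifold solution, and the coefficient of $w$ in it is the disc potential of~\cite{PST14}.

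\medskip

When $F$ is semisimple away from $w=0$, Givental's formula attaches to it a total descendant potential $\mcF=\sum_g\eps^{2g-2}\mcF_g(t^*_*,s_*,w_*)$, where $w_0=w$. This potential depends on the choice of an $R$-matrix, each of whose $N+2$ columns can be multiplied by the exponential of an odd power series. For a homogeneous $F$ there is a distinguished homogeneous $R$-matrix. Precise definitions are given in Section~\ref{subsection:potentials}.

\medskip

We say that $\mcF$ \emph{has the gap} if
\begin{gather}\label{eq:gap}
\mcF_g\big|_{w_{\ge1}=0}=\phi_g(w)+\sum_{h\ge0}w^h\mcF_{g,h},\qquad \mcF_{g,0}\in\mbC[[t^*_*]],\quad \mcF_{g,h}\in\mbC[[t^*_*,s_*]],\qquad g\ge0.
\end{gather}
This is a strong condition, since the individual terms of Givental's formula have poles at $w=0$ whose order grows with the genus.

\medskip

\subsection{The main results}

The first theorem concerns genus $0$.

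\begin{theorem}\label{theorem:genus 0}
\begin{enumerate}[ 1.]
\item Every conifold solution has the form
\begin{gather}\label{eq:extension}
F=\phi_0(w)+F^c(t)+wF^o(t,s)+O(w^2),
\end{gather}
where $(F^c,F^o)$ is an open-closed pair.

\item Every semisimple open-closed pair extends to a conifold solution~\eqref{eq:extension}. The coefficients of $w^3,w^4,\ldots$ in $F(0,0,w)$ can be prescribed arbitrarily, and they determine the extension.

\item A homogeneous semisimple pair has exactly one extension that is homogeneous with respect to $E+\frac{3-\delta}{2}w\p_w$.
\end{enumerate}
\end{theorem}

We call a conifold solution \emph{semisimple} if its open-closed pair is semisimple. For a homogeneous solution of this kind, the singularity in genus $0$ alone forces the gap in all genera.

\begin{theorem}\label{theorem:gap}
Let $F$ be a semisimple conifold solution.
\begin{enumerate}[ 1.]
\item There is an $R$-matrix of $F$ whose total descendant potential has the gap. Exactly two of its columns are singular at $w=0$. The potential of another $R$-matrix has the gap if and only if that $R$-matrix has the same singular columns, up to order and signs.

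\item If $F$ is homogeneous, then the potential of its homogeneous $R$-matrix has the gap.
\end{enumerate}
\end{theorem}

Our main result is the following open-closed duality.

\begin{theorem}\label{theorem:duality}
If a total descendant potential of a semisimple conifold solution has the gap, then
\begin{gather}\label{eq:duality}
\mcF^c:=\sum_{g\ge0}\eps^{2g-2}\mcF_{g,0},\qquad \mcF^o:=\sum_{g\ge0,\,h\ge1}\eps^{2g-2+h}\mcF_{g,h}
\end{gather}
is a normalized pair of closed and open total ancestor potentials. Conversely, every normalized pair is obtained in this way.
\end{theorem}

In other words, $\mcF^c$ and $\mcF^c+\mcF^o$ are the values at $w=0$ and $w=\eps$ of the regular part of one closed potential. This describes the space~\eqref{eq:ABB} without reference to open intersection numbers or to an open group action. It also refines the open potential by an index $h$, which plays the role of the number of boundary components: the double of a surface with $g$ handles and $h$ holes has genus $2g+h-1$.

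\medskip

Together, the three theorems attach to every homogeneous semisimple pair $(F^c,F^o)$ a \emph{canonical open potential} in all genera. One takes the homogeneous extension, then its homogeneous Givental potential, and applies~\eqref{eq:duality}. No choices are involved. In Proposition~\ref{proposition:genus 1} we compute the primary part of any normalized open potential in genus $1$.

\medskip

The canonical open potential has a meaning in Gromov--Witten theory. Let $Y$ be a smooth projective threefold without odd cohomology. Suppose that a birational morphism from $Y$ to a projective variety $X_0$ contracts exactly one curve $C\cong\mbP^1$, with normal bundle $\mcO(-1)^{\oplus2}$, to a node, and let $X$ be a projective smoothing of $X_0$. Choose $D\in H^2(Y,\mbQ)$ with $D\cdot C=1$, and put
$$
W:=H^*(Y,\mbC),\qquad e_w:=\ii D,\qquad e_s:=-\ii[C],\qquad V:=\langle e_s,e_w\rangle^\perp\cong H^*(X,\mbC).
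$$
Let $H$ be the pull-back of an ample class on $X_0$. Denote by $F^Y_g(t,s,w)$ the primary Gromov--Witten potential of $Y$ in genus $g$, where a curve class $\beta$ has the weight $Q^{H\cdot\beta}$. As we recall in Section~\ref{subsection:threefolds}, these potentials can be expanded at $w=0$, and $F^Y_0$ is a conifold solution whose term $F^c$ is the genus~$0$ potential of $X$. Let $F^o$ be defined by~\eqref{eq:extension}.

\begin{theorem}\label{theorem:threefolds}
Suppose that the quantum cohomology of $X$ is generically semisimple and that $F^o_{ss}$ is not identically zero. Then the primary part of the canonical open potential of $(F^c,F^o)$, taken at the generic point, is
$$
\sum_{g\ge0}\eps^{2g-2}\Big[F^Y_g-\phi_g\Big]_{w=0}^{w=\eps}.
$$
In particular, its coefficient of $Q^d$, $d>0$, is
$$
\sum_{g,n\ge0}\ \sum_{H\cdot\beta=d}\frac{\eps^{2g-2}}{n!}\left(e^{\ii\eps D\cdot\beta}-1\right)\left\langle(t^\alpha e_\alpha+se_s)^{\otimes n}\right\rangle^Y_{g,\beta}.
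$$
The assumptions hold when $X$ is the quadric threefold.
\end{theorem}

The substitution $w=\eps$ is the Gopakumar--Vafa prescription~\cite{GV99} for the open invariants of one brane on the Lagrangian vanishing sphere in $X$. With that prescription as the definition, Theorem~\ref{theorem:threefolds} confirms the expectation of~\cite{ABB} for the primary invariants of these spheres. We do not prove a comparison with a direct count of bordered curves.

\medskip

\subsection{Related work}

The idea that a sum over boundaries produces a closed theory with a conifold point comes from physics~\cite{GV99,DV02}. For the theory of a point, the refinement by the number of boundaries was constructed geometrically in~\cite{ABT17}, and it is related to the Kontsevich--Penner model~\cite{Ale15}. Two genus $0$ results are close to Part 1 of Theorem~\ref{theorem:genus 0}. Iritani and Xiao~\cite{IX16}, using~\cite{LR01}, describe the quantum cohomology of a smoothing as a subquotient of that of a resolution. Basalaev and Rarovskii~\cite{BR26} obtain open extensions of genus $0$ Hurwitz--Frobenius manifolds by restriction from larger Hurwitz spaces.

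\medskip

The conifold gap was predicted for Calabi--Yau threefolds in~\cite{GhV95,HK07}. It was proved for local $\mbP^2$ in~\cite{Bri25}, for toric mirror curves in~\cite{FCCZ26}, and for the quintic in~\cite{CGYZ26}. The regular part of the free energy in topological recursion is studied in~\cite{CCFZ26}. Theorem~\ref{theorem:gap} assumes neither a target space nor a spectral curve, includes descendants, and gives a necessary and sufficient condition. It does not apply to the quintic, which is not semisimple.

\medskip

Our proofs use two known computations: the relation between the Gaussian matrix model and a two-dimensional Dubrovin--Frobenius manifold~\cite{ACNP15,CLPS21}, and the relation between open intersection numbers and the KdV wave function~\cite{Bur16,BT17}.

\medskip

\subsection{Notation and conventions}

\begin{itemize}
\item Greek indices run over $1,\ldots,N$, and the indices $I,J,K$ run over $1,\ldots,N,s,w$ whenever this makes sense. Repeated indices of these kinds are summed, and $\eta$ is used to raise them.

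\item We work with $F^c$ and $F$ modulo quadratic polynomials, with $F^o$ modulo linear polynomials, and with total potentials modulo constants independent of $\eps$.

\item We put $\mcO:=\mbC[[t,s,w]]$, denote its maximal ideal by $\mfm$, and put $\mcK:=\mcO[w^{\pm1/4}]$. A sequence in $\mcK[\log w]$ \emph{tends to zero} if it lies in a finitely generated $\mcO$-submodule and tends to zero there $\mfm$-adically.

\item A matrix series $R(z)$ is \emph{symplectic} if $R^*(-z)R(z)=\Id$, where $R^*$ is the adjoint with respect to $\eta$.
\end{itemize}

\medskip

\section{A Givental-type theory for conifold solutions}

In this section we show that the stabilizer of $e_s$ in the Givental group of $W$ acts on conifold solutions, although the origin is a singular point for them, and that this action preserves the gap.

\medskip

\subsection{The divisor $w=0$}\label{subsection:divisor}

Let $F$ be a conifold solution, and define a product on $W$ by $\eta(e_I*e_J,e_K)=F_{IJK}$. The only third derivative that does not lie in $\mcO$ is $F_{www}\in w^{-1}+\mcO$. Since $e^IF_{Iww}=0$, the unit $e$ belongs to $e_s^\perp=V\oplus\mbC e_s$.

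\begin{proof}[Proof of Part 1 of Theorem~\ref{theorem:genus 0}]
For $I,J\ne w$ consider the equation
$$
\eta(e_w*e_w,e_I*e_J)=\eta(e_w*e_I,e_w*e_J).
$$
Its right-hand side is regular, and the polar part of its left-hand side is $w^{-1}F_{IJs}|_{w=0}$. Hence $F_{IJs}|_{w=0}=0$, and $F$ has the form~\eqref{eq:extension}. It also follows that at $w=0$ the product $*$ preserves $e_s^\perp$ and coincides there with~\eqref{eq:open product}. The operators $e_I*$, $I\ne w$, are regular and commute, so this product is associative. Its unit is $e$.
\end{proof}

For $J=s$ the equation just used reads
\begin{gather}\label{eq:wwsI}
F_{www}F_{ssI}+F_{ww\mu}\eta^{\mu\nu}F_{\nu sI}=F_{wss}F_{wwI}+F_{ws\mu}\eta^{\mu\nu}F_{\nu wI},\qquad I\ne w.
\end{gather}

\begin{lemma}\label{lemma:rigidity}
Suppose that $F^o_{ss}(0)\ne0$ and $\Delta\in w^h\mcO$, $h\ge2$. If $F+\Delta$ solves the WDVV equations, or if $\Delta$ solves their linearization at $F$, then $\Delta=c\,w^h(F^o_{ss})^{h-2}+O(w^{h+1})$ for some $c\in\mbC$.
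\end{lemma}
\begin{proof}
Write $\Delta=w^hf(t,s)+O(w^{h+1})$. The terms of~\eqref{eq:wwsI} quadratic in $\Delta$ are $O(w^{2h-3})$, and $F_{IJs}=O(w)$ for $I,J\ne w$. So in both cases the coefficient of $w^{h-2}$ in the variation of~\eqref{eq:wwsI} gives $(h-2)fF^o_{ssI}=F^o_{ss}\p_If$ for all $I\ne w$.
\end{proof}

\medskip

\subsection{The calibration}

Define $\mcN\in\End(W)$ by $\mcN x:=\eta(x,e_s)e_s$. This operator is self-adjoint, and $\mcN^2=0$. The matrix one-form $\Omega:=dv^I\,e_I*$ is the sum of $\mcN\,dw/w$ and a regular form.

\begin{lemma}\label{lemma:calibration}
The equation $z\,dS=\Omega S$ has a unique solution of the form
$$
S=S^\circ w^{\mcN/z},\qquad S^\circ\in\End(W)[z^{-1}][[v]],\quad S^\circ|_{v=0}=\Id.
$$
It is symplectic, and $S=\Id+\sum_{k\ge1}S_kz^{-k}$ with $S_1e=v$. At $w=0$ we have $S^\circ e_s=e^{\lambda/z}e_s$, where $\lambda=F^o_s-F^o_s(0)$.
\end{lemma}
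\begin{proof}
The connection $d-\Omega/z$ is flat and has a logarithmic pole with a constant nilpotent residue, so the Frobenius method applies. The part of $S^\circ$ of degree $k$ in $v$ is found from the parts of lower degree by inverting $kz-\ad_\mcN$. The inverse is a polynomial in $z^{-1}$ without constant term. The series $S^*(-z)^{-1}$ solves the same problem, so $S$ is symplectic. The last two claims follow from $dS_1e=dv$ and from the equation $e_I*e_s=F^o_{Is}e_s$, which holds at $w=0$ for $I\ne w$.
\end{proof}

We call $S$ the \emph{calibration} of $F$. Note that $S_k$ tends to zero as $k\to\infty$.

\medskip

\subsection{Total descendant potentials}\label{subsection:potentials}

We recall Givental's construction~\cite{Giv01a,Giv01b}, using $\mcK$ as the ring of coefficients.

\medskip

\subsubsection{$R$-matrices}

An \emph{$R$-matrix} of $F$ is a matrix $\mcR$ with columns $\mcR_1,\ldots,\mcR_{N+2}\in W\otimes\mcK[[z]]$ such that, for some $u^i\in\mcK$,
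\begin{gather}\label{eq:R-matrix}
\eta(\mcR_i(-z),\mcR_j(z))=\delta_{ij},\qquad z\,d\mcR_i+du^i\,\mcR_i=\Omega\mcR_i.
\end{gather}
The vectors $f_i:=\mcR_i(0)$ are then the normalized idempotents, and $e=\sum a_i^{-1}f_i$ with $a_i$ invertible in~$\mcK$. Any two $R$-matrices are related by a signed permutation of the columns and a \emph{twist} $\mcR_i\mapsto e^{\chi_i(z)}\mcR_i$, where the $\chi_i\in\mbC[[z]]$ are odd.

\medskip

The solution $F$ is \emph{homogeneous} if $[e,E]=e$ and $EF=(3-\delta)F$ for an affine vector field $E$ on~$W$. The operator $\mu:=\frac{2-\delta}{2}-\nabla E$ is then skew-symmetric. Among the twists of a given $R$-matrix exactly one satisfies
\begin{gather}\label{eq:homogeneous R}
(z\p_z+E+\mu)\mcR=0.
\end{gather}
It is called the \emph{homogeneous $R$-matrix}.

\medskip

\subsubsection{Quantization}

Let $v^I_k$, $k\ge0$, be the variables $t^\alpha_k,s_k,w_k$, and put $q(z)=\sum q_kz^k:=\sum v_kz^k-ze$. For $X=\sum_{i\in\mbZ}X_iz^i$ with $X^*(-z)=-X(z)$, set
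\begin{gather}\label{eq:quantization}
\widehat X:=-\sum_{i,j\ge0}(X_{i-j})^I_Jq^J_j\frac{\p}{\p q^I_i}+\frac12\sum_{i,j\ge0}(-1)^j\left(\eps^2(X_{i+j+1})^{IJ}\frac{\p^2}{\p q^I_i\p q^J_j}-\eps^{-2}\eta(X_{-i-j-1}q_i,q_j)\right).
\end{gather}
On Laurent polynomials, $[\widehat X,\widehat Y]$ and $\widehat{[X,Y]}$ differ by a scalar independent of $\eps$. The scalar vanishes if $X$ and $Y$ both contain only nonnegative, or both only negative, powers of $z$. For $\widehat S:=\exp(\widehat{\log S})$ one has
\begin{gather}\label{eq:S-action}
(\widehat S^{-1}\mcA)(q)=\exp\Big(\frac{1}{2\eps^2}\sum_{k,l\ge0}\eta(q_k,S_{kl}q_l)\Big)\mcA([Sq]_+),\qquad \sum_{k,l\ge0}\frac{S_{kl}}{z_1^kz_2^l}=\frac{S^*(z_1)S(z_2)-\Id}{z_1^{-1}+z_2^{-1}}.
\end{gather}

\medskip

\subsubsection{The potentials}

The \emph{ancestor partition function} of $(F,\mcR)$ is
\begin{gather}\label{eq:ancestor}
\mcA:=\exp(\widehat\rho\,)\prod_{i=1}^{N+2}\tau^\KW\big(a_i\eta(f_i,v_*),a_i\eps\big),\qquad \rho:=\log\big(\mcR(z)\mcR(0)^{-1}\big).
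\end{gather}
Its logarithm is a series in $q+ze$ with coefficients in $\mcK$, and it has finitely many monomials of any given genus and degree. Let $F_1\in\mcK+\mbC\log w$ be the primary genus $1$ potential, whose derivative $\p_IF_1$ is the coefficient of $\eps^0q^I_0$ in $\log\mcA$. Put
$$
\mcD:=e^{F_1}\widehat S^{-1}\mcA.
$$
Then $\log\mcD$ is a series in $q+ze-v$. Givental proved that $\mcD$ does not depend on the base point~$v$~\cite[Section~7]{Giv01b}. This means that $\log\mcD$ is the Taylor expansion at $v_0=v$ of a series
$$
\mcF=\sum_{g\ge0}\eps^{2g-2}\mcF_g,\qquad \mcF_g\in\mcK[\log w][[v^*_{\ge1}]],
$$
which is the \emph{total descendant potential} of $(F,\mcR)$. In genus $0$,
\begin{gather}\label{eq:genus 0 one point}
\mcF_0\big|_{v_{\ge1}=0}=F,\qquad \left.\frac{\p\mcF_0}{\p v^I_k}\right|_{v_{\ge1}=0}=\eta(S_{k+2}e_I,e).
\end{gather}

\medskip

Since $S_k\to0$, formula~\eqref{eq:S-action} shows that, for fixed $g$ and $n$,
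\begin{gather}\label{eq:decay}
\left.\frac{\p^n\mcF_g}{\p v^{I_1}_{k_1}\cdots\p v^{I_n}_{k_n}}\right|_{v_{\ge1}=0}\longrightarrow0\qquad\text{as }k_1+\cdots+k_n\to\infty.
\end{gather}
Therefore all the sums in $e^{-\mcF}\widehat r\,e^\mcF$ converge when $r$ is a power series in $z$ with complex coefficients.

\medskip

\subsection{Group actions}

Let $P$ be the group of symplectic series $R(z)\in\End(W)[[z]]$ such that $R(z)e_s=e_s$ and $R(0)$ acts trivially on $e_s^\perp/\mbC e_s\cong V$. Its elements commute with $\mcN$. Each of them is uniquely written as $e^re^{-\beta}$, where
$$
r\in\mfp:=\left\{r\in z\End(W)[[z]]\ \middle|\ r^*(-z)=-r(z),\ r(z)e_s=0\right\}
$$
and $\beta$ is given, for some $b\in V^*$, by $\beta e_\alpha=b_\alpha e_s$, $\beta e_s=0$, $\beta e_w=-b^\alpha e_\alpha$.

\medskip

The element $e^{-\beta}$ acts on conifold solutions and their $R$-matrices by an orthogonal change of coordinates that does not change $w$. On potentials restricted to $w_{\ge1}=0$ it acts as $\exp(\widehat b)$, where
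\begin{gather}\label{eq:bhat}
\widehat b:=\sum_{k\ge0}b_\alpha t^\alpha_k\frac{\p}{\p s_k}-wb^\alpha\frac{\p}{\p t^\alpha_0}.
\end{gather}

\medskip

For $R=e^r$ we use a Birkhoff factorization, as one does at a regular point~\cite{vdL01,Giv04}. By induction on the degree in $v$, there are unique series $M\in\End(W)[[z,v]]$ and $S'^\circ\in\Id+z^{-1}\End(W)[z^{-1}][[v]]$ such that
\begin{gather}\label{eq:Birkhoff}
S'^\circ=MS^\circ R^{-1},\qquad M|_{v=0}=R.
\end{gather}
By uniqueness, both are symplectic. Put $S':=S'^\circ w^{\mcN/z}=MSR^{-1}$ and $v':=S'_1e$.

\begin{proposition}\label{proposition:action}
The map $v\mapsto v'=(t',s',w')$ is a formal change of coordinates, and $w'\in w(1+\mfm)$. In these coordinates $S'$ is the calibration of a conifold solution $F'$ with the unit $e$. If $\mcR$ is an $R$-matrix of $F$, then $M\mcR$ is an $R$-matrix of $F'$. Moreover,
\begin{gather}\label{eq:M fixes es}
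Me_s=e_s\qquad\text{at }w=0.
\end{gather}
\end{proposition}
\begin{proof}
At $w=0$ both $S^\circ$ and $R$ preserve the line $\mbC e_s$. So the factorization~\eqref{eq:Birkhoff} takes place there among matrices preserving this line. On the line itself $S^\circ R^{-1}=e^{\lambda/z}$, which gives~\eqref{eq:M fixes es} and $S'^\circ e_s=e^{\lambda/z}e_s$ at $w=0$.

\medskip

In the equation
\begin{gather}\label{eq:gauge}
\Omega':=z\,dS'\,S'^{-1}=M\Omega M^{-1}+z\,dM\,M^{-1}
\end{gather}
the left-hand side has no positive powers of $z$, and the right-hand side has no negative ones. Hence $\Omega'=dS'_1=M_0\Omega M_0^{-1}$, where $M_0:=M|_{z=0}$. In particular,
$$
dv'=\Omega'e=M_0\big(M_0^{-1}e*dv\big).
$$
The vector $M_0^{-1}e$ equals $e$ at the origin. Its $e_w$-component $\eta(e,M_0e_s)$ is divisible by $w$, by~\eqref{eq:M fixes es}. Multiplication by this vector is therefore regular, and at the origin it equals $\Id+c\mcN$ for some constant $c$. So the Jacobi matrix of $v\mapsto v'$ at the origin is $\Id+c\mcN$. Also, $w'=\eta(e,S'_1e_s)$ vanishes at $w=0$. This proves the first claim.

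\medskip

Write $\Omega'=\Omega'_I\,dv'^I$. The operators $\Omega'_I$ commute, are self-adjoint, and satisfy $\Omega'_Ie=e_I$. Hence the tensor $\eta(\Omega'_Ie_J,e_K)$ is totally symmetric. It follows that $\eta(S'_1e_J,e_K)$ is the Hessian of a solution $F'$ to the WDVV equations with the unit $e$. Since $S'=S'^\circ(w/w')^{\mcN/z}w'^{\mcN/z}$ and $w/w'\in1+\mfm$, the function $F'$ is a conifold solution and $S'$ is its calibration. The claim about $M\mcR$ follows from~\eqref{eq:gauge}.
\end{proof}

The factorization is unique and is compatible with linear changes of coordinates. We thus obtain an action of $P$ on conifold solutions and on pairs $(F,\mcR)$. It commutes with twists.

\medskip

Apply the construction to $R=e^{yr}$, where $y$ is a parameter. It works over the ring $\mbC[y]$, because $\Id+c\mcN$ is invertible over this ring. We get a potential $\mcF^y$ in which the coefficient of every monomial in $\eps^{\pm1}$, $v^*_*$, $w^{\pm1/4}$, and $\log w$ is a polynomial in $y$.

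\begin{proposition}\label{proposition:flow}
For a suitable choice of the additive constant in genus $1$, we have $\p_y\exp(\mcF^y)=\widehat r\exp(\mcF^y)$.
\end{proposition}
\begin{proof}
In this proof $M$, $S$, $\mcA$, and $\mcD$ are the objects obtained for $e^{yr}$, regarded as functions of the original coordinates $v$. A dot denotes $\p_y$ at fixed $v$ and $q$. The sign $\equiv$ between two expressions linear in a partition function means that they differ by this partition function times a factor independent of $q$ and $\eps$.

\medskip

Put $X:=\dot MM^{-1}$. This is also the logarithmic derivative of the $R$-matrix $M\mcR$. The $i$-th factor in~\eqref{eq:ancestor} is a fixed function of $a_i\eta(f_i,q)$ and $a_i\eps$. By the dilaton equation, its logarithmic derivative with respect to $a_i$ is a scalar. Differentiating the vectors $f_i$ and the operator $\exp(\widehat\rho\,)$, we obtain
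$$
\dot\mcA\equiv\widehat X\mcA.
$$
On the other hand, \eqref{eq:Birkhoff} gives $\dot SS^{-1}=X-SrS^{-1}$. The derivative of $\widehat S$ is the quantization of this series composed with $\widehat S$. Differentiating $\mcA=e^{-F_1}\widehat S\mcD$, we find
$$
\widehat S\dot\mcD\equiv\widehat{SrS^{-1}}\,\widehat S\mcD.
$$

For a monomial $r=r_kz^k$, the commutation relations show that $\widehat{SrS^{-1}}$ and $\widehat S\,\widehat r\,\widehat S^{-1}$ differ by a scalar. These identities can be summed over $k$. Indeed, the coefficient of a fixed power of $z$ in $Sr_kz^kS^{-1}$ tends to zero as $k\to\infty$, and each coefficient of $\mcA^{-1}\widehat{SrS^{-1}}\mcA$ involves only finitely many powers of $z$. On the other side, the sum converges by~\eqref{eq:decay}. Hence $\dot\mcD\equiv\widehat r\,\mcD$.

\medskip

So the Taylor expansion of $\p_y\mcF^y-e^{-\mcF^y}\widehat r\,e^{\mcF^y}$ consists of a constant term independent of $\eps$. All the partial derivatives of this series vanish, so it belongs to $\mbC[y]$ and can be absorbed into $\mcF^y_1$.
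\end{proof}

For a potential $\mcF$ put
$$
\mcG:=\mcF\big|_{w_{\ge1}=0}-\sum_{g\ge0}\eps^{2g-2}\phi_g(w).
$$
If $\mcF$ has the gap, we call $\mcG=\sum\eps^{2g-2}w^h\mcF_{g,h}$ its \emph{regular part}.

\begin{corollary}\label{corollary:gap is preserved}
The action of $P$ preserves the gap. The element $e^re^{-\beta}$ transforms $\exp(\mcG)$ into $\exp(\widehat r\,)\exp(\widehat b)\exp(\mcG)$.
\end{corollary}
\begin{proof}
For $e^{-\beta}$ this is clear from~\eqref{eq:bhat}. An element $r\in\mfp$ kills $e_s$ and takes values in $e_s^\perp$. Therefore $\widehat r$ contains neither multiplications by $s_k$ nor derivatives with respect to $w_k$. It can be restricted to $w_{\ge1}=0$, and it commutes with functions of $w$. Proposition~\ref{proposition:flow} now gives
$$
\p_y\mcG^y=e^{-\mcG^y}\widehat r\,e^{\mcG^y}.
$$
This equation expresses each Taylor coefficient of $\mcG^y$ in $y$ through the preceding ones, by convergent sums of products of their derivatives. Suppose that $\mcF^0$ has the gap. Then, by induction, all these Taylor coefficients are power series in $t^*_*,s_*,w$ that do not depend on $s_*$ at $w=0$. Since $\mcG^y$ is coefficientwise polynomial in $y$, we can put $y=1$.
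\end{proof}

\medskip

\section{Open potentials as specializations of closed ones}\label{section:specializations}

Here we study the $P$-orbits of the simplest conifold solutions and prove the duality for them.

\medskip

\subsection{The open operators}\label{subsection:open operators}

The Lie algebra $\mfg^o_{N+1,+}$ of~\cite{ABB} consists of the series $r\in z\End(e_s^\perp)[[z]]$ that kill $e_s$ and induce an infinitesimally symplectic series $\pi(r)$ on $V$. The operator $\widehat{\pi(r)}^c$ is the quantization~\eqref{eq:quantization} for the space $V$. The operator $\widehat b^{\,o}$ is~\eqref{eq:bhat} with $w$ replaced by $\eps$, and
\begin{gather}\label{eq:open operator}
\widehat r^{\,o}=-\sum_{i\ge1,\,j\ge0}(r_i)^I_\nu q^\nu_j\frac{\p}{\p q^I_{i+j}}+\eps\sum_{i\ge1}(-1)^i(r_i)^{s\nu}\frac{\p}{\p q^\nu_i}+\frac{\eps^2}{2}\sum_{i,j\ge0}(-1)^j(r_{i+j+1})^{IJ}\frac{\p^2}{\p q^I_i\p q^J_j}.
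\end{gather}
In this formula $I,J\ne w$, and by convention $(r_i)^{\nu s}:=(-1)^{i+1}(r_i)^{s\nu}$ and $(r_i)^{ss}:=0$.

\medskip

Restriction to $e_s^\perp$ maps $\mfp$ onto $\mfg^o_{N+1,+}$. Indeed, the extensions to $W$ of an element $r\in\mfg^o_{N+1,+}$ are given by
$$
r_ie_w=(-1)^{i+1}(r_i)^{s\nu}e_\nu+c_ie_s,
$$
where $c_i$ is arbitrary for odd $i$ and zero for even $i$. Substituting this in~\eqref{eq:quantization} and putting $w_{\ge1}=0$, we get
\begin{gather}\label{eq:r at w=eps}
\widehat r\,\big|_{w=\eps}=\widehat r^{\,o}+\sum_{k\text{ odd}}c_kK_k,\qquad K_k:=-\eps\frac{\p}{\p s_k}+\frac{\eps^2}{2}\sum_{i+j=k-1}(-1)^j\frac{\p^2}{\p s_i\p s_j}.
\end{gather}

\begin{lemma}\label{lemma:specialization}
Let $\mcG$ be the regular part of a potential with the gap. Put $Z^c:=e^\mcG|_{w=0}$ and $Z:=e^\mcG|_{w=\eps}$, and suppose that
\begin{gather}\label{eq:sk}
\eps\frac{\p Z}{\p s_k}=\frac{1}{(k+1)!}\Big(\eps\frac{\p}{\p s_0}\Big)^{k+1}Z,\qquad k\ge0.
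\end{gather}
Then $e^re^{-\beta}\in P$ transforms $Z^c$ into $\exp(\widehat{\pi(r)}^c)Z^c$ and $Z$ into $\exp(\widehat r^{\,o})\exp(\widehat b^{\,o})Z$. The latter again satisfies~\eqref{eq:sk}.
\end{lemma}
\begin{proof}
By~\eqref{eq:decay}, each $\mcF_{g,h}$ has finitely many monomials of a given degree. So we can put $w=0$ or $w=\eps$ in Corollary~\ref{corollary:gap is preserved}. At $w=0$, on series independent of $s_*$, the operator $\widehat b$ vanishes and $\widehat r$ acts as $\widehat{\pi(r)}^c$.

The operators $\widehat r^{\,o}$ and $\widehat b^{\,o}$ commute with all $\p/\p s_k$, so they preserve~\eqref{eq:sk}. On solutions of~\eqref{eq:sk} the operator $-2K_k$ acts as the coefficient of $x^{k+1}$ in $\exp(x\eps\p_{s_0})\exp(-x\eps\p_{s_0})$, which is zero. It remains to use~\eqref{eq:r at w=eps}.
\end{proof}

\begin{remark}
The operators $K_k$ occur in~\cite[Lemma~2.10]{ABB} as an anomaly in the commutators of the operators $\widehat r^{\,o}$. We see that they come from the kernel of the central extension $\mfp\to\mfg^o_{N+1,+}$.
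\end{remark}

\medskip

\subsection{Split solutions}\label{subsection:split}

For orthonormal coordinates $p^i$ on $V$ and $a_1,\ldots,a_N,\theta\in\mbC^*$, consider the \emph{split solution}
\begin{gather}\label{eq:split}
F=\sum_{i=1}^Na_i\frac{(p^i)^3}{6}+\theta\frac{ws^2}{2}+\phi_0(w).
\end{gather}
The last two terms define a two-dimensional Dubrovin--Frobenius manifold with the Euler field $s\p_s+2w\p_w$. Its homogeneous $R$-matrix is written out in~\cite[Sections~1 and~2]{CLPS21} for $\theta=1$. Its columns have the form
\begin{gather}\label{eq:Rpm}
\mcR_\pm=w^{-1/4}\xi_\pm(z/\sqrt w)\,e_s+w^{1/4}\zeta_\pm(z/\sqrt w)\,e_w,
\end{gather}
where $\xi_\pm$ and $\zeta_\pm$ are invertible power series. The automorphism $w^{1/4}\mapsto\ii w^{1/4}$ interchanges $\mcR_+$ and $\mcR_-$ up to signs. The bivector $\mcR_+\wedge\mcR_-$ is a function of $z/\sqrt w$, and by~\eqref{eq:R-matrix} it does not depend on~$w$. Hence it is a constant multiple of $e_s\wedge e_w$.

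\medskip

The \emph{standard $R$-matrix} of~\eqref{eq:split} consists of $\mcR_\pm$ and the constant columns $\p/\p p^i$.

\medskip

Let $Z_\theta(s_*,w,\eps)$ be the normalized average of $\exp\big(\eps^{-1}\sum_{k\ge0}s_k\frac{\tr A^{k+1}}{(k+1)!}\big)$ over $n\times n$ Hermitian matrices $A$ with the Gaussian weight $\exp\big(-\frac{\tr A^2}{2\theta\eps}\big)$, where we substitute $n=w/\eps$. By Wick's formula, $\log Z_\theta$ is a sum over connected ribbon graphs. A graph of genus $g$ with $h\ge1$ faces carries the factor $\eps^{2g-2}w^h$.

\medskip

The next statement is known~\cite{ACNP15,CLPS21}. We derive it in the form that we need.

\begin{lemma}\label{lemma:split}
The potential of a split solution with the standard $R$-matrix has the gap, and $\exp(\mcG)=Z_\theta\prod_{i=1}^N\tau^\KW(a_ip^i_*,a_i\eps)$.
\end{lemma}
\begin{proof}
The potential of a direct sum is the sum of the potentials, so we only have to treat the two-dimensional summand. Rescaling $s_*$, $w_*$, and $\eps$, we can assume that $\theta=1$. (The rescaling multiplies the calibration by $\theta^{\mcN/z}$, which accounts for the change of $\eps^{-2}\phi_0$.)

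\medskip

The function $e^\mcF$ satisfies the Virasoro constraints~\cite[Section~7]{Giv01b}. Put $T_{k+1}:=\frac{s_k-\delta_{k,1}}{(k+1)!}$, and let $\p/\p T_0$ stand for $w/\eps^2$. We have $\mu e_s=\frac12e_s$ and $\mu e_w=-\frac12e_w$, and the nilpotent part of the monodromy data is $2\mcN$. At $w_{\ge1}=0$ the Virasoro operators of~\cite{DZ99} become
$$
\sum_{k\ge1}kT_k\frac{\p}{\p T_{k+m}}+\eps^2\sum_{k=0}^m\frac{\p^2}{\p T_k\p T_{m-k}},\qquad m\ge-1.
$$
These are the loop equations of the Gaussian matrix model, and they determine a solution from its value at $s_*=0$. Thus $\mcF|_{w_{\ge1}=0}-\log Z_1$ depends only on $w$ and $\eps$. In genus $0$ it is $\phi_0$. By homogeneity, it remains to show that $\p_w\mcF_g=-\frac{B_{2g}}{2g}$ at the point $s_*=w_{\ge1}=0$, $w=1$, for $g\ge1$.

\medskip

Let $J_0$ and $J_1$ be the series from Lemma~\ref{lemma:Bessel}. At $s=0$ the equation for the calibration gives $Se_s=J_0(\sqrt w/z)e_s+\sqrt wJ_1(\sqrt w/z)e_w$. By~\eqref{eq:S-action}, at our point
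\begin{gather}\label{eq:one point}
\sum_{k\ge0}\frac{\p\mcF_g}{\p s_k}x^k=A_s(x)J_0(x)+A_w(x)J_1(x),\qquad A_I(x):=\sum_{j\ge0}x^j\,\Coef_{\eps^{2g-2}v^I_j}\log\mcA.
\end{gather}
The $A_I$ are polynomials, and $A_w(0)=\p_w\mcF_g$. Multiply~\eqref{eq:one point} by $x$ and apply Lemma~\ref{lemma:Bessel} to the even part. We find that $f(m):=m!^2\,\p\mcF_g/\p s_{2m-1}$ is a polynomial in $m$ with $f'(0)=A_w(0)$. The Harer--Zagier formula~\cite{HZ86} for the Gaussian average of $\tr A^{2m}$ says that
$$
f(m)=\frac{m(m-1)\cdots(m-2g+1)}{m+1}\,\Coef_{x^{2g}}\left(\frac{x/2}{\tanh(x/2)}\right)^{m+1}.
$$
Hence $f'(0)=-\frac{B_{2g}}{2g}$.
\end{proof}

\medskip

\subsection{The Pandharipande--Solomon--Tessler potential}

Let $N=1$, $\eta=1$, and $q_k=t_k-\delta_{k,1}$. Denote by $\tau^\PST$ the exponential of the generating series of open intersection numbers. The shift introduced in~\cite[Section~3.2]{ABB} can be written as
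\begin{equation}\label{eq:theta shift}
\begin{gathered}
\tau^\PST_{(\theta)}=e^{\widetilde s_{-1}/\eps}\,\tau^\PST(t_*,\widetilde s_*,\eps),\\
\sum_{k\in\mbZ}\widetilde s_kz^k:=e^{-\theta^2/2z}\sum_{k\ge0}s_kz^k-\frac1z\Big(\int_0^\theta e^{-u^2/2z}du\Big)\sum_{k\ge0}q_kz^k.
\end{gathered}
\end{equation}

\begin{proposition}\label{proposition:PST}
Write $\sqrt{\theta^2+2x}-\theta=\sum_{i\ge0}u_i\frac{x^{i+1}}{(i+1)!}$. Put $b:=u_0=\theta^{-1}$, and define $r\in\mfg^o_{2,+}$ by $r_ie_1:=-u_ie_s$, $i\ge1$. Then, up to a constant factor,
$$
\tau^\PST_{(\theta)}\tau^\KW=\exp(\widehat r^{\,o})\exp(\widehat b^{\,o})\big(Z_\theta|_{w=\eps}\,\tau^\KW\big).
$$
\end{proposition}
\begin{proof}
We will write both sides as the same integral. The symbol $\int\Phi$ denotes the formal Laplace expansion of $(2\pi\theta\eps)^{-1/2}\int\Phi\,dx$ near $x=0$. In all the integrals below the phase at $t_*=s_*=0$ is $\mathrm{const}-\frac{x^2}{2\theta}+O(x^3)$. This operation commutes with differentiation in parameters and kills $x$-derivatives. Put $\mathcal E(x):=\exp\big(\eps^{-1}\sum_{k\ge0}s_k\frac{x^{k+1}}{(k+1)!}\big)$ and $\lambda:=\frac{\theta^2}{2}+x$. The case $n=1$ of the matrix model is
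$$
Z_\theta|_{w=\eps}=\int\mathcal E(x)e^{-x^2/2\theta\eps}.
$$

\medskip

\emph{The right-hand side.} For $f\in x\mbC[[x]]$ and $k\ge0$, let $f^{(-k)}$ be the $k$-fold primitive of $f$ starting from $0$. Define
$$
H_f:=\eps^{-1}\sum_{k\ge0}f^{(-k)}q_k+\eps\sum_{k\ge0}(-1)^{k+1}f^{(k+1)}\frac{\p}{\p t_k}.
$$
Differentiation in $x$ shows that $\sum_{k\ge0}(-1)^kf_1^{(k+1)}f_2^{(-k)}=\int_0^xf_1'f_2'\,dx$. Since this is symmetric in $f_1$ and $f_2$, the operators $H_f$ commute with each other.

Now take $f=\sqrt{\theta^2+2x}-\theta$. Under the integral sign, $\eps\p/\p s_k$ acts as $\frac{x^{k+1}}{(k+1)!}$. By~\eqref{eq:bhat} and~\eqref{eq:open operator}, $\widehat b^{\,o}$ acts as $H_{u_0x}+\frac{x^2}{2\theta\eps}$ and $\widehat r^{\,o}$ acts as $H_{f-u_0x}$. So the right-hand side equals $\int\mathcal E(x)e^{H_f}\tau^\KW$. Normal ordering of $e^{H_f}$ produces the factor $\exp\big(-\frac12\int_0^xf'^2dx\big)=(2\lambda/\theta^2)^{-1/4}$. Up to a constant we obtain
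\begin{gather}\label{eq:integral}
\int\lambda^{-1/4}\mathcal E(x)\exp\Big(\eps^{-1}\sum_{k\ge0}f^{(-k)}q_k\Big)\tau^\KW(t'_*,\eps),\qquad t'_k:=t_k-\eps\frac{(2k-1)!!}{(2\lambda)^{k+1/2}}.
\end{gather}

\medskip

\emph{The left-hand side.} Let $L:=\eps^2\p_{t_0}^2+2\eps^2\p_{t_0}^2\log\tau^\KW$. By~\cite{BT17,Bur16}, the function $\Psi=\tau^\PST$ satisfies
\begin{gather}\label{eq:Lax}
\eps\frac{\p\Psi}{\p t_k}=\frac{(L^{k+1/2})_+\Psi}{(2k+1)!!},\qquad \eps\frac{\p\Psi}{\p s_k}=\frac{(L/2)^{k+1}\Psi}{(k+1)!},\qquad k\ge0.
\end{gather}
At $t_{\ge1}=s_{\ge1}=0$ it equals $\exp\big(\eps^{-1}(t_0s_0+s_0^3/6)\big)$. Since $\tau^\KW$ is a tau-function of the KdV hierarchy~\cite{Kon92}, the wave function
$$
\psi:=\lambda^{-1/4}\exp\Big(\eps^{-1}\sum_{k\ge0}q_k\frac{(2\lambda)^{k+1/2}}{(2k+1)!!}\Big)\frac{\tau^\KW(t'_*,\eps)}{\tau^\KW(t_*,\eps)}
$$
satisfies $L\psi=2\lambda\psi$ and the first group of equations~\eqref{eq:Lax}. Hence $\Psi:=\int e^{\theta\lambda/\eps}\mathcal E(\lambda)\psi$ solves the whole system~\eqref{eq:Lax}.

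Put $t_{\ge1}=s_{\ge1}=0$. Then $\p_\lambda t'_k=-t'_{k+1}$, and the string equation gives $(\p_{t_0}+\p_\lambda)\log\tau^\KW(t'_*,\eps)=t_0'^2/2\eps^2$. Therefore
$$
(\p_{t_0}+\p_\lambda)\log\psi=-\frac{1}{4\lambda}+\frac{t_0}{\eps\sqrt{2\lambda}}+\frac{t_0'^2-t_0^2}{2\eps^2}=0.
$$
Integration by parts gives $\eps\p_{t_0}\Psi=(s_0+\theta)\Psi$, and then $\eps\p_{s_0}\Psi=\frac12L\Psi=\big(t_0+\frac12(s_0+\theta)^2\big)\Psi$. So on this locus $\Psi$ agrees with $\tau^\PST|_{s_0\mapsto s_0+\theta}$, up to a factor depending only on $\eps$. By~\eqref{eq:Lax}, the same holds for all $t_*$ and $s_*$.

\medskip

It remains to make the substitution~\eqref{eq:theta shift}. We have
$$
\sum_{k\ge-1}\widetilde s_k\frac{\lambda^{k+1}}{(k+1)!}=\sum_{k\ge0}s_k\frac{x^{k+1}}{(k+1)!}-\sum_{k\ge0}q_k\int_0^\theta\frac{(\lambda-u^2/2)^k}{k!}du.
$$
The last integral, taken from $0$ to $\sqrt{2\lambda}$ instead, equals $\frac{(2\lambda)^{k+1/2}}{(2k+1)!!}$. Taken from $\theta$ to $\sqrt{2\lambda}$, it equals $f^{(-k)}$. Thus the left-hand side is~\eqref{eq:integral} times a function of $\eps$.

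The operator $\sum_k(q_k\p_{t_k}+s_k\p_{s_k})+\eps\p_\eps+\frac{1}{24}+\frac12$ kills the left-hand side by the open dilaton equation~\cite[Theorem~2]{ABB}. It kills~\eqref{eq:integral} by the dilaton equation for $\tau^\KW$. Hence this function of $\eps$ is constant.
\end{proof}

\medskip

\subsection{The orbits of split solutions}

Denote by $\mathrm{Orb}$ the union of the $P$-orbits of all split solutions with their standard $R$-matrices.

\begin{proposition}\label{proposition:orbits}
The potential of every element of $\mathrm{Orb}$ has the gap. The pairs~\eqref{eq:duality} obtained from $\mathrm{Orb}$ are exactly the normalized pairs.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lemma:split} and Corollary~\ref{corollary:gap is preserved}.

Fix $p^i$, $a_i$, and $\theta$. Rescale $t_*$, $s_*$, and $\eps$ in Proposition~\ref{proposition:PST} by $a_1$. This keeps the form of the operators and turns $Z_\theta|_{w=\eps}$ into $Z_{a_1\theta}|_{w=\eps}$, which satisfies~\eqref{eq:sk}. By Lemma~\ref{lemma:specialization}, there is an element $\gamma_0\in P$ that takes the split solution with the parameters $p^i,a_i,a_1\theta$ to a solution for which~\eqref{eq:duality} is the pair~\eqref{eq:ABB} with $r=0$ and $b=0$. By the same lemma, $e^re^{-\beta}\gamma_0$ gives the pair~\eqref{eq:ABB} with the parameters $r|_{e_s^\perp}$ and $b$. The elements $e^re^{-\beta}\gamma_0$ exhaust $P$, and the restrictions $r|_{e_s^\perp}$ exhaust $\mfg^o_{N+1,+}$.
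\end{proof}

\medskip

\section{Proof of Theorems~\ref{theorem:genus 0}, \ref{theorem:gap}, and~\ref{theorem:duality}}

\subsection{Proof of Theorem~\ref{theorem:genus 0}}

Part 1 was proved in Section~\ref{subsection:divisor}. We prove Part 2 in a stronger form.

\begin{proposition}\label{proposition:transitivity}
Part 2 of Theorem~\ref{theorem:genus 0} holds, and every semisimple conifold solution lies in the $P$-orbit of a split solution.
\end{proposition}
\begin{proof}
Let $(F^c,F^o)$ be a semisimple pair. By~\cite[Section~3.4]{ABB}, it is the primary genus $0$ part of a pair of total ancestor potentials in the sense of that paper, where the $a_i^{-1}$ are square roots of the $\eta$-squares of the idempotents of $F^c$ at the origin. After a rescaling $(F^c,F^o)\mapsto(c^{-2}F^c(ct),c^{-1}F^o(ct,cs))$ we can take $a_1=1$. Rescaling back, we get a normalized pair. By Proposition~\ref{proposition:orbits}, the pair $(F^c,F^o)$ has an extension $F$ in the orbit of a split solution.

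\medskip

By Lemma~\ref{lemma:rigidity}, an extension is determined by the coefficients of $w^3,w^4,\ldots$ in $F(0,0,w)$. So it suffices to show that the elements $\exp(f(z)\mcN)\in P$, with $f$ odd, preserve $(F^c,F^o)$ and can give these coefficients arbitrary values.

\medskip

Put $x:=z^{-1}$ and $\sigma:=Se_s$. By~\eqref{eq:genus 0 one point},
$$
\varpi(x):=z\,\eta(\sigma,e)=w+\sum_{k\ge0}x^{k+1}\left.\frac{\p\mcF_0}{\p s_k}\right|_{v_{\ge1}=0}.
$$
For $r=\sum_{k\ge1}c_kz^{2k-1}\mcN$, the genus $0$ part of Proposition~\ref{proposition:flow} reads
\begin{gather}\label{eq:central flow}
\p_yF^y=-\frac12\sum_{k\ge1}c_k\,\Coef_{x^{2k}}\,\varpi(x)\varpi(-x),
\end{gather}
where $\varpi$ is computed for $F^y$. By Lemma~\ref{lemma:calibration}, $\varpi=O(w)$. Hence this flow preserves $F^c$ and $F^o$.

\medskip

Now put $t=s=0$ and $\theta:=F^o_{ss}(0)$, and write $\sigma=\sum_n\sigma^I_nw^ne_I$, where $\sigma_0=e_s$. We claim that, as polynomials in $x$,
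$$
\sigma^s_n=\frac{\theta^nx^{2n}}{n!^2}+\text{lower terms},\qquad \deg\sigma^I_n\le2n-1\quad\text{for }I\ne s.
$$
Suppose this is known up to $n$. The equation $\p_w\sigma=x\,e_w*\sigma$ gives $\deg\sigma^\alpha_{n+1}\le2n+1$ and
$$
(n+1)\sigma^w_{n+1}=\theta x\sigma^s_n+(\text{degree}\le2n),\qquad (n+1)\sigma^s_{n+1}=x\sigma^w_{n+1}+(\text{degree}\le2n+1),
$$
which proves the claim for $n+1$. Since $\p_w\varpi=\sigma^s$, it follows that
$$
\Coef_{x^{2k}}\,\varpi(x)\varpi(-x)=\gamma_k\theta^kw^{k+2}+O(w^{k+3}),\qquad \gamma_k:=\sum_{i+j=k}\frac{1}{i!(i+1)!j!(j+1)!}>0.
$$
So if $c_k$ is the first nonzero coefficient of $r$, then $e^r$ changes $F(0,0,w)$ by $-\frac12c_k\gamma_k\theta^kw^{k+2}+O(w^{k+3})$. These elements form an additive group, and we can choose $c_1,c_2,\ldots$ one after another to obtain any prescribed coefficients.
\end{proof}

For Part 3, denote again by $E$ the vector field $E+\frac{3-\delta}{2}w\p_w$. It rescales the metric on $W$, so for any extension $F$ the series $\Delta:=EF-(3-\delta)F$ solves the linearized WDVV equations. Modulo quadratic polynomials, $\Delta\in w^2\mcO$. If $\Delta$ is not quadratic, then by Lemma~\ref{lemma:rigidity} its leading term is $c\,w^h(F^o_{ss})^{h-2}$ with $h\ge3$.

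\medskip

Changing the coefficient of $w^h$ in $F(0,0,w)$ adds $c'w^h(F^o_{ss})^{h-2}+O(w^{h+1})$ to $F$, with $c'$ arbitrary. We have $E(w^2)=(3-\delta)w^2$ and $E(wF^o_{ss})=2wF^o_{ss}$. So this change replaces $c$ by $c+2(h-2)c'$. Hence the condition $\Delta=0$ has a solution, and it determines the coefficients of $w^3,w^4,\ldots$ one at a time. Theorem~\ref{theorem:genus 0} is proved.

\medskip

\subsection{Proof of Theorem~\ref{theorem:gap}}

By Proposition~\ref{proposition:transitivity}, $F$ is the image of a split solution under an element of $P$. The image of the standard $R$-matrix is an $R$-matrix of $F$ whose potential has the gap. It has the columns $M\p/\p p^i$ and $M\mcR_\pm$, where $M$ is a symplectic series over $\mcO$ satisfying~\eqref{eq:M fixes es}. Exactly the last two columns are singular. Up to a signed permutation, any other $R$-matrix is a twist of this one by some series $\chi_1,\ldots,\chi_N,\chi_+,\chi_-$. Part 1 is therefore equivalent to the following lemma.

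\begin{lemma}\label{lemma:necessity}
The potential of the twisted $R$-matrix has the gap if and only if $\chi_+=\chi_-=0$.
\end{lemma}
\begin{proof}
By Corollary~\ref{corollary:gap is preserved}, we can assume that $F$ is split. The series $\chi_1,\ldots,\chi_N$ then change the potential only by a power series in $t^*_*$. So it suffices to consider the two-dimensional summand, with $\theta=1$. Suppose that its twisted potential has the gap and that $(\chi_+,\chi_-)\ne0$. Write $\chi_\pm=\alpha_\pm z^{2g-1}+O(z^{2g+1})$ with $(\alpha_+,\alpha_-)\ne0$.

\medskip

Recall three facts about the Hodge bundle~\cite{FP00,GP98}. The operator $\frac{B_{2k}}{(2k)!}\widehat{z^{2k-1}}$ acts on $\tau^\KW$ by inserting the class $\ch_{2k-1}$. This class vanishes in genera less than $k$, and in genus $k$ it is a nonzero multiple of $\lambda_k\lambda_{k-1}$. Finally, $\int_{\oM_{k,1}}\psi_1^{k-1}\lambda_k\lambda_{k-1}\ne0$.

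\medskip

It follows that the twist changes the one-point ancestor correlators of genus $g$ only through the graph with a single vertex of genus $g$, into which it inserts a nonzero multiple of $\alpha_\pm\lambda_g\lambda_{g-1}$. Let $A'_s$ and $A'_w$ be the resulting changes of the polynomials $A_s$ and $A_w$ in~\eqref{eq:one point}. Since $\dim\oM_{g,1}=3g-2$, their degrees are at most $g-1$. For the insertion $f_\pm\psi_1^{g-1}$ the change is a nonzero multiple of $\alpha_\pm$. Hence $(A'_s,A'_w)\ne0$.

\medskip

By homogeneity, before the twist the derivative $\p\mcF_g/\p s_k$ at $s_*=w_{\ge1}=0$ has degree $\frac{k+3}{2}-2g$ in~$w$. By~\eqref{eq:Rpm}, a factor $z^{2g-1}$ raises this degree by $g-\frac12$. So the twist changes this derivative by
$$
c_kw^{1-g+k/2},\qquad\text{where}\quad \sum_{k\ge0}c_kx^k=A'_sJ_0+A'_wJ_1.
$$
Both potentials have the gap, so this change belongs to $w\mbC[[w]]$. Therefore $c_k=0$ for all odd $k$ and for $k\le2g-2$.

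Apply Lemma~\ref{lemma:Bessel} to the even part of $\sum c_kx^k$. The corresponding polynomial has degree at most $g-1$ and vanishes at $0,\ldots,g-1$. Hence the even part of $A'_s$ and the odd part of $A'_w$ vanish. The same lemma, applied to the odd part multiplied by $x$, shows that the remaining parts vanish too. This is a contradiction.
\end{proof}

For Part 2, let $e^{\chi_\pm}M\mcR_\pm$ be the singular columns of the homogeneous $R$-matrix. We have to show that $\chi_\pm=0$.

\medskip

The automorphism $w^{1/4}\mapsto\ii w^{1/4}$ of $\mcK$ preserves equations~\eqref{eq:R-matrix} and~\eqref{eq:homogeneous R}. So it preserves the homogeneous $R$-matrix up to a signed permutation. It fixes $M$ and interchanges $\mcR_+$ and $\mcR_-$ up to signs. Hence $\chi_+=\chi_-$.

\medskip

Comparing the terms with $\log w$ in $EF=(3-\delta)F$, we get $E(w)=\frac{3-\delta}{2}w$. Thus $E$ is tangent to the divisor $w=0$, and $\mu e_s=\frac12e_s$. Put $\chi:=\chi_++\chi_-$. The exterior product of the two singular columns is a constant multiple of $e^\chi Me_s\wedge Me_w$. It is regular, and by~\eqref{eq:M fixes es} its restriction to $w=0$ is a constant multiple of $e^\chi e_s\wedge u$, where $u:=Me_w|_{w=0}$ satisfies $\eta(u,e_s)=1$. Equation~\eqref{eq:homogeneous R} gives
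$$
e_s\wedge\Big(z\chi'(z)u+\frac12u+(z\p_z+E+\mu)u\Big)=0.
$$
The vector in brackets is therefore proportional to $e_s$, and so it is orthogonal to $e_s$. Since $\eta(\mu u,e_s)=-\frac12$, this means that $z\chi'(z)=0$. Hence $\chi_+=\chi_-=0$, and Theorem~\ref{theorem:gap} is proved.

\medskip

\subsection{Proof of Theorem~\ref{theorem:duality}}

Consider a split solution. The diagonal series that multiplies $\p/\p p^i$ by $e^{\chi_i}$ and fixes $e_s$ and $e_w$ belongs to $P$ and commutes with the calibration. So it fixes the solution and twists the first $N$ columns of the $R$-matrix. Proposition~\ref{proposition:transitivity} and Lemma~\ref{lemma:necessity} now show that every pair $(F,\mcR)$ with a semisimple $F$ and with the gap belongs to $\mathrm{Orb}$. Conversely, the solutions in $\mathrm{Orb}$ are semisimple by Proposition~\ref{proposition:orbits} and~\cite[Theorem~1]{ABB}. The theorem follows from Proposition~\ref{proposition:orbits}.

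\medskip

The proof also gives a formula for all the series $\mcF_{g,h}$ at once. The regular parts of potentials with the gap are exactly the series given by
$$
\exp\Big(\sum_{g,h\ge0}\eps^{2g-2}w^h\mcF_{g,h}\Big)=\exp(\widehat r\,)\exp(\widehat b)\Big(Z_\theta\prod_{i=1}^N\tau^\KW(a_ip^i_*,a_i\eps)\Big),\qquad r\in\mfp,\quad b\in V^*.
$$

\medskip

\section{A formula in genus $1$ and conifold transitions}

\subsection{The open potential in genus $1$}

The series $\mcF^o_1$ is expressed through the genus $0$ potentials and the \emph{open $G$-function} $G^o:=\mcF^o_1|_{t^*_{\ge1}=s_{\ge1}=0}$, see~\cite{BB21}. Its coefficient of $s$ is computed in~\cite[Proposition~5.3]{ABB} in terms of the parameters of the construction. The duality determines the whole function directly from $F^o$.

\begin{proposition}\label{proposition:genus 1}
For any normalized pair we have
\begin{gather}\label{eq:genus 1}
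2F^o_{ss}\,\p_IG^o=F^o_{ssI}-F^o_{s\mu}\eta^{\mu\nu}F^o_{\nu I},\qquad I=1,\ldots,N,s.
\end{gather}
\end{proposition}
\begin{proof}
By Theorem~\ref{theorem:duality}, $\mcF^o_1=\mcF_{0,2}$. So $G^o$ is the coefficient of $w^2$ in $F-\phi_0$, and~\eqref{eq:genus 1} is equation~\eqref{eq:wwsI} at $w=0$.
\end{proof}

\begin{remark}\label{remark:normalization}
Without the normalization, the pair of~\cite{ABB} with $r=0$ and $b=0$ has $F^o=a_1p^1s+\theta\frac{s^2}{2}+\frac{s^3}{6}$ and $G^o=0$. Equation~\eqref{eq:genus 1} with $I=s$ then reads $0=1-a_1^2$. Hence for $a_1^2\ne1$ this pair is not of the form~\eqref{eq:duality}, and the normalization in Theorem~\ref{theorem:duality} cannot be dropped.
\end{remark}

\medskip

\subsection{Proof of Theorem~\ref{theorem:threefolds}}\label{subsection:threefolds}

By the divisor equation, a class $\beta\ne0$ enters $F^Y_g$ with the factor $e^{\ii wD\cdot\beta}$. We use two known results.

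\begin{itemize}
\item The effective classes with $H\cdot\beta=0$ are the multiples of $[C]$. The nonzero ones contribute $\mathrm{Li}_3(e^{\ii w})$ in genus $0$ and $\frac{|B_{2g}|}{2g(2g-2)!}\mathrm{Li}_{3-2g}(e^{\ii w})$ in genus $g\ge1$~\cite[Theorem~3]{FP00}.

\item Fix a genus, insertions from $e_s^\perp$, and a nonzero curve class on $X_0$. Then only finitely many lifts of this class to $Y$ have a nonzero invariant, and the sum of these invariants is the corresponding invariant of $X$~\cite[Theorem~B]{LR01}, \cite[Section~3.2]{IX16}.
\end{itemize}

Choose $m\ge1$ such that $mD$ is integral, and put $\xi:=e^{\ii w/m}$. The third derivatives of $F^Y_0$ and the first derivatives of $F^Y_g$, $g\ge1$, belong to the domain
$$
\mcB:=\mbC[\xi^{\pm1}][[Q,t,s]]\big[(1-\xi^m)^{-1}\big].
$$
In particular, they can be expanded at $w=0$. Since $\p_w^3\mathrm{Li}_3(e^{\ii w})=w^{-1}+O(1)$, the potential $F^Y_0$ is a conifold solution, and $F^c$ is the potential of $X$. It is homogeneous with $\delta=3$. Since $c_1(Y)\cdot C=0$, its Euler field has the form required in Theorem~\ref{theorem:genus 0}.

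\medskip

Passing to the generic point means that we replace $(t,s)$ by $(t+t',s+s')$, regard $t',s',w$ as the variables, and take an algebraic closure of the fraction field of $\mbC[[Q,t,s]]$ as the ground field. This field is abstractly isomorphic to $\mbC$, so Theorems~\ref{theorem:genus 0}--\ref{theorem:duality} apply. By our assumptions, the pair $(F^c,F^o)$ becomes semisimple, and $F^Y_0$ is its homogeneous extension. Let $\mcF$ be the potential of the homogeneous $R$-matrix. It remains to prove that
\begin{gather}\label{eq:Teleman}
\p_I\mcF_g\big|_{v_{\ge1}=0}=\p_IF^Y_g,\qquad g\ge1.
\end{gather}

\medskip

The eigenvalues of $E*$ are canonical coordinates, so they are distinct. The homogeneous $R$-matrix is then found from the product and the operators $E*$ and $\mu$ by a purely algebraic recursion~\cite{Giv01a}. Hence the left-hand side of~\eqref{eq:Teleman} is the expansion at $w=0$ of an element algebraic over the fraction field of $\mcB$. The same element, expanded at $\xi=0$, is Givental's expression for $\p_IF^Y_g$. By Teleman's theorem~\cite{Tel12}, the ancestor potential of a homogeneous semisimple cohomological field theory with a flat unit is given by~\eqref{eq:ancestor} with the homogeneous $R$-matrix. Thus the element in question is $\p_IF^Y_g\in\mcB$. This proves~\eqref{eq:Teleman}, and with it the formulas of the theorem.

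\medskip

\subsection{The quadric threefold}

It remains to check the assumptions of Theorem~\ref{theorem:threefolds} for a smooth quadric $X\subset\mbP^4$. Its quantum cohomology is well known to be semisimple. Take for $X_0$ the cone over $\mbP^1\times\mbP^1$, and let $H$ be the hyperplane class. Then $Y$ is a $\mbP^2$-bundle over $\mbP^1$, and $C$ is a section. Let $D$ be the class of a fiber and $\ell$ the class of a line in a fiber.

\medskip

The flop of $C$ interchanges the two rulings. It exchanges $\ell$ with $\ell+[C]$ and sends $[C]$ to $-[C]$. By the flop invariance~\cite[Theorem~A]{LR01}, only $\ell$ and $\ell+[C]$ contribute in degree $1$. Exactly one line of class $\ell$ passes through a general point and meets $C$. Hence
$$
\langle[C],\pt\rangle^Y_{0,\ell}=1,\qquad \langle[C],\pt\rangle^Y_{0,\ell+[C]}=-1.
$$
At the origin this gives $F^o_{s,\pt}=-Q$. We also have $F^o_{s,e}=1$, while $F^o_{ss}$ and $F^o_{s,H}$ vanish there for dimensional reasons. Equation~\eqref{eq:wwsI} with $I=s$ now gives
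$$
F^o_{sss}(0)=2F^o_{s,e}F^o_{s,\pt}=-2Q.
$$
So $F^o_{ss}$ is not identically zero, which completes the proof of Theorem~\ref{theorem:threefolds}. Up to sign, the coefficient~$2$ is the expected count of discs: three points of the real sphere $S^3\subset X$ lie on one real conic, and this conic has two halves.

\medskip

\appendix

\section{A technical lemma}

\begin{lemma}\label{lemma:Bessel}
Let $J_0(x):=\sum_{m\ge0}\frac{x^{2m}}{m!^2}$ and $J_1(x):=\sum_{m\ge0}\frac{x^{2m+1}}{m!(m+1)!}$. If $A$ is an even polynomial and $B$ is an odd polynomial, then
$$
AJ_0+BJ_1=\sum_{m\ge0}f(m)\frac{x^{2m}}{m!^2},
$$
where $f$ is a polynomial of the same degree as $A+B$, and $f'(0)=B'(0)$. In particular, $f=0$ only if $A=B=0$.
\end{lemma}
\begin{proof}
Put $(m)_i:=m(m-1)\cdots(m-i+1)$. For $x^{2i}J_0$ we get $f=(m)_i^2$, and for $x^{2i+1}J_1$ we get $f=(m)_i(m)_{i+1}$. These are monic polynomials of degrees $2i$ and $2i+1$, and for $i\ge1$ they are divisible by $m^2$.
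\end{proof}

\end{document}
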